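\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{theo}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}

\title[Unirationality of some del Pezzo surfaces of degree one]{Unirationality of some del Pezzo surfaces of degree one with trivial Brauer group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We parametrise a family of del Pezzo surfaces of degree one over any field of characteristic not $2$ or $3$. Over $\Q$ and over the function field of the complex line, it contains minimal surfaces with trivial Brauer group, which cannot be obtained as Jacobians of anticanonical pencils on del Pezzo surfaces of higher degree.

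We also prove that, in characteristic zero, two del Pezzo surfaces of degree one with the same Galois action on their Picard lattices dominate each other over a regular extension of the base field. It follows from the two results that every diagonal del Pezzo surface of degree one over a number field is unirational over almost all completions.
\end{abstract}
\maketitle

\section{Introduction}
Over a field $k$ of characteristic not $2$ or $3$, a del Pezzo surface $S$ of degree $1$ is a smooth sextic in $\p(1,1,2,3)$, with affine equation
$$y^2=x^3+f_4(t)x+f_6(t),\qquad \deg f_i\le i.$$
It always has a rational point, the base-point of $|-K_S|$. The Galois group of $k$ acts on the orthogonal complement $\Lambda_S$ of $K_S$ in the geometric Picard group, which is a root lattice of type $E_8$.

It is an old problem to decide whether $S$ is unirational over $k$. The answer is positive when the Picard rank is at least $2$, by Koll\'ar and Mella \cite{KM}. The first unirational examples of Picard rank $1$ were found by Cheltsov, Loginov, Orlov and Prokhorov \cite{CLOP}, as Jacobians of anticanonical pencils on del Pezzo surfaces of degree $\ge 2$. They observe that this construction restricts the Galois action: the representation $\Lambda_S\otimes \Q$ is either reducible, or comes from the standard representation of $\Sym_9$. We show here that unirational surfaces exist beyond this restriction.

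\begin{theo}\label{Thm:Family}
Let $k$ be a field of characteristic not $2$ or $3$. Every smooth del Pezzo surface of degree $1$ of the form
$$y^2=x^3+a\,t^2(\alpha t+\beta)\,x+b\,t^5+c\,t\,(\alpha t+\beta)^3,\qquad a,b,c,\alpha,\beta\in k,$$
is unirational over $k$. In particular, $y^2=x^3+bt^5+ct$ is unirational for all $b,c\in k^*$.
\end{theo}

\begin{theo}\label{Thm:Examples}
Let $k$ be a field with a discrete valuation of residue characteristic not $2$ or $3$, and let $\varpi$ be a uniformiser. The del Pezzo surface $S$ given by
$$y^2=x^3+t^5+\varpi t$$
is unirational over $k$, and some element of the Galois group acts on $\Lambda_S$ with characteristic polynomial the cyclotomic polynomial $\Phi_{24}$.

Consequently, $\Lambda_S\otimes\Q$ is irreducible and does not come from $\Sym_9$, the Picard rank of $S$ is $1$, and $H^1(k,\Pic(\overline{S}))=0$.
\end{theo}

\begin{rema}
$1)$ One can take $k=\Q$ and $\varpi$ any prime $\ge 5$, or $k=\C(\varpi)$. In these cases $S$ is minimal, unirational, and satisfies $\Br(S)=\Br(k)$.

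$2)$ The case $k=\C(\varpi)$ shows that the complex surface $y^2=x^3+t^5+t$, with its automorphism of order $24$, is equivariantly dominated by a linear representation of $\z/24\z$.
\end{rema}

To prove Theorem~\ref{Thm:Family}, we view these surfaces as the hyperplane sections of a quasi-homogeneous threefold, and find on it a family of lines parametrised by a rational surface.

The surfaces of Theorem~\ref{Thm:Family} are special in moduli. Our next result removes this restriction, at the price of a field extension which does not change the Galois action. Recall that a finitely generated extension $K/k$ is \emph{regular} if it is the function field of a geometrically integral $k$-variety, and that $k$ is \emph{pseudo-algebraically closed} (PAC) if all such varieties have a $k$-point.

\begin{theo}\label{Thm:Dominate}
Let $S,S'$ be del Pezzo surfaces of degree $1$ over a field $k$ of characteristic $0$. Suppose that there is a Galois-equivariant isometry $\Lambda_S\cong\Lambda_{S'}$. Then there is a dominant rational map $S_K\dashrightarrow S'_K$, for some finitely generated regular extension $K/k$.

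If $k$ is PAC, one can take $K=k$. Over such a field, the unirationality of $S$ thus depends only on the Galois action on $\Lambda_S$.
\end{theo}

\begin{theo}\label{Thm:D4}
Let $S$ be a del Pezzo surface of degree $1$ over a field $k$ of characteristic $0$. Suppose that the Galois group preserves a root subsystem of type $D_4+D_4$ in $\Lambda_S$. Then $S$ is unirational over a finitely generated regular extension of $k$. In particular:
\begin{enumerate}
\item if $k$ is PAC, then $S$ is unirational over $k$;
\item if $k$ is a number field, then $S$ is unirational over $k_v$ for almost all places $v$.
\end{enumerate}
The hypothesis holds whenever $f_4$ and $f_6$ are even polynomials, so for all diagonal surfaces $y^2=x^3+at^6+b$.
\end{theo}

Del Pezzo surfaces of degree $\ge 3$ with a rational point are unirational \cite{Man,Kol}, as are those of degree $2$ with a point in sufficiently general position \cite{Man,STV}. In degree $1$, the Jacobian construction also gives the unirationality of all real surfaces \cite{CLOP}, and has been developed by Massarenti \cite{Mas}. The weaker question of the density of rational points is studied in \cite{Ulas,VA,SvL,DW}.

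Our first construction is closest to that of Ulas \cite{Ulas}, extended by Salgado and van Luijk \cite{SvL}. They intersect $S$ with polynomial curves $t\mapsto(t,x(t),y(t))$ that meet it in a single moving point. Their curves are parametrised by curves of genus one, which leads to density rather than unirationality. The proof of Theorem~\ref{Thm:Dominate} uses the map from a genus one fibration to its Jacobian, as in \cite{CLOP}, but applies it repeatedly, to Halphen pencils of index $2$.

We do not settle the problem for all del Pezzo surfaces of degree $1$. In particular, we obtain no unirational example whose Galois group is the whole of $W(E_8)$.

\section{Rewriting of the problem in terms of lines}
Let $S$ be a del Pezzo surface of degree $1$ over an algebraically closed field. Blowing up the base-point of $|-K_S|$ gives an elliptic fibration with a zero section and irreducible fibres. Its group of sections, with the height pairing, is identified with $\Lambda_S$, with the opposite of the intersection form \cite{OS}. The $240$ roots $r\in\Lambda_S$ correspond to the $(-1)$-curves, of class $-K_S+r$. These are the sections $(x(t),y(t))$ given by polynomials of degrees at most $2$ and $3$, and we call them \emph{lines}.

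The surface of Theorem~\ref{Thm:Family} is the section by $w=\alpha t+\beta$ of the threefold $V\subset \A^4$ given by
$$y^2=x^3+a\,xwt^2+b\,t^5+c\,tw^3.$$
The group $\Gm$ acts on $V$ by
$$\lambda\cdot(t,w,x,y)=(\lambda^6t,\lambda^8w,\lambda^{10}x,\lambda^{15}y).$$
A line lying on another section $w=\alpha't+\beta'$, with $\alpha'\neq\alpha$, meets our surface in exactly one point. We are thus looking for a family of such lines which covers $V$ and is parametrised by a rational surface. We first normalise the coefficients.

\begin{lemm}\label{Lemm:Normal}
Let $S$ be a smooth surface as in Theorem~$\ref{Thm:Family}$. Then $\beta\neq 0$, and after multiplying $t$ and $w$ by elements of $k^*$, the equation of $V$ becomes
\begin{equation}\label{Eq:V}
y^2=x^3-3p\,xwt^2+D\,t^5+\tfrac14\,tw^3,\qquad D=4p^3+27q^2,
\end{equation}
for some $p,q\in k$.
\end{lemm}
\begin{proof}
Smoothness at $t=x=y=0$ gives $c\beta\neq0$, and smoothness at the corresponding point over $t=\infty$ gives $b\neq 0$. Put $\Delta=a^3+27bc$. If $\Delta=0$, then $a\ne 0$ and
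$$4f_4^3+27f_6^2=27t^2(bt^4-cw^3)^2,\qquad w=\alpha t+\beta.$$
This polynomial has a multiple root at which $f_4=awt^2$ does not vanish, which yields a singular point of $S$. Hence $\Delta\neq0$.

Replacing $t,w$ with $\varepsilon t,\delta w$ changes $(a,b,c)$ into $(a',b',c')=(\varepsilon^2\delta a,\varepsilon^5b,\varepsilon\delta^3c)$. Take $\delta=\Delta$ and $\varepsilon=1/(4c\Delta^3)$. Then $c'=\frac14$ and $a'^3+27b'c'=\varepsilon^6\Delta^4$. It suffices to put $p=-a'/3$ and $q=2\varepsilon^3\Delta^2/27$.
\end{proof}

\section{A rational family of lines}
\subsection{The parametrisation}\label{Sec:Param}
Let $s$ be a variable, and put
$$f=s^3+ps+q,\qquad g=3s^2+p,\qquad h=12sf-g^2,$$
$$A=f^2,\qquad B=gh,\qquad C=g^3,\qquad T=8A-B,$$
$$\kappa=-3pg^2,\qquad d=3AC+\tfrac12B(B-C).$$
With a second variable $z$, define
$$\ell=z+2A^2,\qquad n=\tfrac12dz+A^3C,\qquad U=Tz+4A^3,$$
$$X=\ell^2-ABz,\qquad Y=\ell^3-\tfrac32AB\,\ell z+nz.$$

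\begin{lemm}\label{Lemm:Identity}
The following identity holds in $\z[\frac12][p,q,s,z]$:
$$Y^2=X^3+\kappa XUz^2+C\left(Dz^5+\tfrac14zU^3\right).$$
\end{lemm}
\begin{proof}
Since $B+C=12sfg$ and $p=g-3s^2$, we have
\begin{equation}\label{Eq:kappa}
16A\kappa=(B+C)^2-48AC.
\end{equation}
Expanding $Y^2$ and $X^3$ gives
$$(Y^2-X^3)/z=2\ell^3n+z\left(n^2-3AB\ell n-\tfrac34A^2B^2\ell^2\right)+A^3B^3z^2.$$
We compare this with $\kappa XUz+CDz^4+\frac14CU^3$. Both have constant term $16A^9C$. The equalities between the coefficients of $z$, $z^2$, $z^3$, divided respectively by $A^6$, $A^3$, $1$, are
\begin{align*}
8d+24AC+C^2-6BC-3B^2&=12CT+16A\kappa,\\
d(12A-3B+C)+12A^2C-3AB(B+C)+B^3&=3CT^2+A\kappa(48A-8B),\\
\tfrac14d^2+d(6A^2-\tfrac32AB)+2A^3C-\tfrac34A^2B^2&=\tfrac14CT^3+A\kappa(6A-B)^2.
\end{align*}
Substitute $d$, $T$ and (\ref{Eq:kappa}). The two sides of each equality then become, respectively,
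$$48AC+B^2-10BC+C^2,$$
$$48A^2C+3A(B^2-6BC+C^2)-\tfrac12B(B^2-4BC+C^2),$$
$$20A^3C+\tfrac34A^2(3B^2-10BC+3C^2)-\tfrac34AB(B-C)^2+\tfrac1{16}B^2(B-C)^2.$$

It remains to check the coefficient of $z^4$, that is $d-\kappa T=CD$. We have
\begin{align*}
d&=g^2(3f^2g+72s^2f^2-18sfg^2+g^4),\\
-\kappa T&=3g^2(g-3s^2)(8f^2-12sfg+g^3).
\end{align*}
The sum is $g^3(27f^2-54sfg+4g^3+108s^3f-9s^2g^2)$. The last factor is the opposite of the discriminant of $z^3+3sz^2+gz+f=f(s+z)$, so is equal to $D$.
\end{proof}

For $\lambda g\neq 0$, Lemma~\ref{Lemm:Identity} shows that the curve
$$L_{s,\lambda}\colon\quad z\mapsto (t,w,x,y)=(\lambda^6g^3z,\ \lambda^8g^4U,\ \lambda^{10}g^4X,\ \lambda^{15}g^6Y)$$
lies on the threefold (\ref{Eq:V}). It is a line of the section
\begin{equation}\label{Eq:Section}
w=\lambda^2gT\cdot t+4\lambda^8g^4f^6,
\end{equation}
and $L_{s,\lambda}=\lambda\cdot L_{s,1}$. Its point over $t=0$ is
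\begin{equation}\label{Eq:Zero}
(w_0,x_0,y_0)=(4\lambda^8g^4f^6,\ 4\lambda^{10}g^4f^8,\ 8\lambda^{15}g^6f^{12}).
\end{equation}

\begin{proof}[Proof of Theorem~$\ref{Thm:Family}$]
By Lemma~\ref{Lemm:Normal}, we can assume that $V$ is given by (\ref{Eq:V}).

The union of the lines $L_{s,\lambda}$ has dimension $3$. Indeed, $x_0^4/w_0^5=f^2/(4g^4)$ is a non-constant function of $s$, so the points (\ref{Eq:Zero}) fill a surface in $\{t=0\}$. The union of the lines is irreducible, contains these points, and is not contained in $\{t=0\}$.

Let $\psi(s,\lambda)$ be the point where $L_{s,\lambda}$ meets the hyperplane $w=\alpha t+\beta$. It is the point of $L_{s,\lambda}$ with
$$t=\frac{\beta-4\lambda^8g^4f^6}{\lambda^2gT-\alpha};$$
the denominator is not zero, since $T$ has leading term $-s^6$. This defines a rational map $\psi\colon\A^2\dashrightarrow S$ over $k$.

Suppose that the image of $\psi$ is contained in a curve $Z$. The point $\lambda^{-1}\cdot\psi(s,\lambda)$ belongs to $L_{s,1}$ and to $\Gm\cdot Z$. Since $\beta\neq0$, its $t$-coordinate has a pole at $\lambda=0$, so the point moves with $\lambda$. For general $s$, the line $L_{s,1}$ is therefore contained in the closure of $\Gm\cdot Z$, and so are all the $L_{s,\lambda}$. This closure has dimension at most $2$, a contradiction. Hence $\psi$ is dominant.
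\end{proof}

\subsection{The Galois action}
When a surface becomes constant after extracting a root of a parameter, the Galois group of the radical extension acts through automorphisms of the constant surface. Blanc \cite{Bla} uses this to prove the minimality of the generic fibre of the Klein polynomial of type $E_8$, where the automorphism has order $30$. In our case it has order $24$.

\begin{proof}[Proof of Theorem~$\ref{Thm:Examples}$]
The surface is smooth, hence unirational by Theorem~\ref{Thm:Family}. To find the element of the Galois group, we can replace $k$ with the fraction field of the strict henselisation of its valuation ring. The surface $S_1$ given by $y^2=x^3+t^5+t$ has good reduction, so its lines are then all defined over $k$.

If $\rho^{24}=\varpi$, the map $(t,x,y)\mapsto(\rho^6t,\rho^{10}x,\rho^{15}y)$ is an isomorphism $S_1\to S$. A generator of the cyclic group $\Gal(k(\rho)/k)$ therefore acts on $\Lambda_S\cong\Lambda_{S_1}$ as the automorphism
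$$\theta\colon(t,x,y)\mapsto(\zeta^6t,\zeta^{10}x,\zeta^{15}y),$$
where $\zeta$ is a primitive $24$-th root of unity. The automorphism $\theta^{12}$ is $y\mapsto -y$, and acts on the group of sections as $-1$. The automorphism $\theta^8$ fixes $t,y$ and multiplies $x$ by a primitive third root of unity, so $1+\theta^8+\theta^{16}=0$ on the group of sections. All eigenvalues of $\theta$ have thus order $24$, and its characteristic polynomial is $\Phi_{24}$.

Let us return to the original field, and denote by $G$ the image of its Galois group. It contains $\theta$, so $\Lambda_S\otimes\Q$ is irreducible and the Picard rank is $1$. The group $\Sym_9$ has no element of order $24$. Finally, $\Phi_{24}(1)=1$, so $\theta-1$ is an automorphism of $\Lambda_S$ and
$$H^1(k,\Pic(\overline S))=H^1(G,\Lambda_S)=(\Lambda_S\otimes\Q/\z)^G=0.\qedhere$$
\end{proof}

For Theorem~\ref{Thm:D4} we need the monodromy of the whole family. Write $W=W(E_8)$. We recall the following from the classification of the subsystems of $E_8$ (see \cite{Dyn,Car}). The subsystems $\Sigma$ of rank $8$ whose number of roots is divisible by $24$ are those listed below; the second row gives the sizes of the orbits of $W(\Sigma)$ on the $240$ roots.
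$$\begin{array}{c|c|c|c}
E_8&A_8&D_4+D_4&4A_2\\ \hline
240&72,\,84,\,84&24,\,24,\,64,\,64,\,64&6\ (4\text{ times}),\ 27\ (8\text{ times})
\end{array}$$
The subsystems of type $D_4+D_4$ are all conjugate. The stabiliser $N\subset W$ of one of them contains $W(D_4+D_4)$ with index $12$.

\begin{prop}\label{Prop:Monodromy}
Let $p,q,\alpha,\beta$ be independent variables, and let $\mathcal S$ be the del Pezzo surface obtained by putting $w=\alpha t+\beta$ in $(\ref{Eq:V})$. The Galois groups of $\Q(p,q,\alpha,\beta)$ and of $F=\C(p,q,\alpha,\beta)$ have the same image in $W$, and it is conjugate to $N$.
\end{prop}
\begin{proof}
Let $L/F$ be the field of definition of the lines of $\mathcal S$, and let $G=\Gal(L/F)\subset W$. It is the monodromy group of the family of smooth complex members.

\medskip
{\bf An orbit of $48$ roots -- }
By (\ref{Eq:Section}), the line $L_{s,\lambda}$ lies on $\mathcal S$ if
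\begin{equation}\label{Eq:48}
\frac{4f^6}{T^4}=\frac{\beta}{\alpha^4},\qquad \lambda^2=\frac{\alpha}{gT}.
\end{equation}
The polynomials $f$ and $T$ are coprime, as $T\equiv g^3 \pmod f$. So $f^6/T^4$ has degree $24$, and $\C(p,q,s,\lambda)$ has degree $48$ over $F$. The system (\ref{Eq:48}) has thus $48$ solutions, all conjugate.

Moreover, $s$ and $\lambda$ are rational functions over $\C(p,q)$ of the coefficients of $L_{s,\lambda}$. Indeed, the leading coefficients of $x(t),y(t)$ are $(\lambda g)^{-2},(\lambda g)^{-3}$, and give $\lambda g$. Then (\ref{Eq:Zero}) gives $\lambda^4f^6$ and $\lambda^3f^4$, hence $\lambda$, $f^2$ and $g$. We find $s^2$ from $g$, and then $s$ from $f^2$. The $48$ lines are therefore distinct, they form an orbit of $G$, and all solutions of (\ref{Eq:48}) are defined over $L$.

\medskip
{\bf An element of order $24$ -- }
Take $p=\alpha=0$, $q=\varepsilon^2$, $\beta=\varepsilon^7$. After rescaling $t,x,y$, the equation becomes $y^2=x^3+t^5+\varepsilon t$. By Theorem~\ref{Thm:Examples}, the monodromy around $\varepsilon=0$ is an element $\theta\in G$ with characteristic polynomial $\Phi_{24}$.

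\medskip
{\bf A reflection -- }
Fix general $p,q\in\C$, take $\alpha=1$, and let $\beta$ vary in $\C^*$. The discriminant of the elliptic fibration is, up to a constant,
$$t^2\left((t+\beta)^3-\gamma_1t^4\right)\left((t+\beta)^3-\gamma_2t^4\right),$$
where $\gamma_1,\gamma_2\in\C^*$ are distinct and independent of $\beta$. The last two factors are coprime. The one containing $\gamma_i$ has a multiple root only if $\beta=-27/(256\gamma_i)$; this root is then $t=-4\beta$, is double, and is not a root of $f_4$. For this value of $\beta$, the surface has one singular point, of type $A_1$.

Near this point the total space of the family is $V$, which is smooth where $t\neq0$. Indeed, in the \'etale coordinates $u=t^{1/3}w$, $v=t^{5/3}$, its equation is $y^2=x^3-3pxuv+Dv^3+\frac14u^3$, and the cubic form is smooth. By the Picard--Lefschetz formula, a small loop around this value of $\beta$ acts as a reflection $r_0\in G$.

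\medskip
{\bf Conclusion -- }
Let $\Sigma$ be the set of roots whose reflection belongs to $G$. It is a non-empty subsystem, invariant under $G$. As $\theta$ acts irreducibly on $\Lambda_{\mathcal S}\otimes\Q$ and $\langle\theta\rangle$ acts freely on the roots, $\Sigma$ is one of the four systems above. The orbit of $48$ roots is a union of orbits of $W(\Sigma)$. The table shows that $\Sigma$ has type $D_4+D_4$ and is equal to this orbit. So $G\subset N$, and $W(\Sigma)$ is generated by the conjugates of $r_0$ in $G$.

The field $L$ contains $\sqrt\beta=2\lambda^4g^2f^3$. Let us see that it also contains the roots $e_1,e_2,e_3$ of $f$. If $P$ is a point of abscissa $s$ on the elliptic curve $\eta^2=f(s)$, the duplication formula shows that the square of the ordinate of $2P$ is $T^2/(64f^3)$. This function is therefore invariant under the three involutions
$$\iota_i(s)=e_i+\frac{g(e_i)}{s-e_i}$$
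induced by the translations of order $2$. If $s$ satisfies the first equation of (\ref{Eq:48}), then so do $\iota_1(s),\iota_2(s),\iota_3(s)$, which thus belong to $L$. They are distinct, because $s$ is transcendental over $\C(p,q)$. An automorphism of $\overline F$ which fixes $L$ and sends $e_i$ to $e_j$ sends $\iota_i(s)$ to $\iota_j(s)$, so $i=j$.

We obtain a surjection from $G$ to $\Gal(F(\sqrt\beta,e_1,e_2,e_3)/F)=\z/2\z\times\Sym_3$. Its kernel contains $r_0$, since along the corresponding loop $p,q$ are constant and $\beta$ stays close to a non-zero value. The kernel thus contains $W(\Sigma)$. Hence $[G:W(\Sigma)]\ge12$, and $G=N$.

The image of the Galois group of $\Q(p,q,\alpha,\beta)$ contains $G$ as a normal subgroup. It therefore preserves $\Sigma$, and is also equal to $N$.
\end{proof}

\section{Dominant maps between surfaces with the same Galois action}
In this section all fields have characteristic $0$. We introduce an elementary operation which replaces a surface with another one that it dominates. We then show that the chains of such operations joining two given surfaces contain a geometrically irreducible family.

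\subsection{Periods and Halphen pencils}
Let $\z^{1,8}$ have its standard basis $e_0,\dots,e_8$, and write $\z^{1,8}=\z\omega\oplus\Lambda$, where $\omega=3e_0-e_1-\dots-e_8$ and $\Lambda=\omega^\perp$. The group of isometries of $\Lambda$ is $W$. A \emph{marking} of $S$ is an isometry $\Lambda\to\Lambda_S$. It amounts to writing $\overline S$ as the blow-up of eight ordered points of $\p^2$ in general position.

We take the first four points to be the standard frame. Marked surfaces are then parametrised by an open subset $M\subset(\p^2)^4$, defined over $\Q$, on which $W$ acts. They have no non-trivial automorphisms. We denote by $S_m$ the surface corresponding to $m\in M$.

A smooth curve $E\in|-K_{S_m}|$ is an elliptic curve, whose origin $O$ is the base-point. Restriction of line bundles gives the \emph{period} $\varphi\colon\Lambda\to\Pic^0(E)=E$, which vanishes on no root. The following classical construction goes in the other direction (see \cite{Dol}).

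For an elliptic curve $E$, let $H_E=\Hom(\Lambda,E)\cong E^8$, and let $H_E^\circ$ be the open set of homomorphisms which vanish on no root. Extend $\varphi\in H_E$ to $\z^{1,8}\to\Pic(E)$ by $\omega\mapsto[O]$. Embed $E$ into $\p^2$ by $\varphi(e_0)$, and consider the points $\varphi(e_1),\dots,\varphi(e_8)$. They are in general position exactly when $\varphi\in H_E^\circ$. We obtain a morphism
$$\Theta_E\colon H_E^\circ\to M,$$
which sends $\varphi$ to the unique marked surface containing $E$ with period $\varphi$. It is dominant for every $E$: a general pencil of cubics has twelve nodal members and no other singular one, so contains a smooth member of any given $j$-invariant.

Let $\Gamma_m\subset S_m$ be the curve $y=0$, which is smooth and irreducible of genus $4$. Let $R$ be the variety of pairs $(m,P)$, where $P\in\Gamma_m$ lies on a smooth curve $E\in|-K_{S_m}|$ and on no line. So $P$ has order $2$ on $E$, and $\varphi(r)\neq P$ for every root $r$. If $\pi\colon E\to E/\langle P\rangle$ is the quotient map, then $\pi\varphi$ vanishes on no root. We get two $W$-equivariant morphisms defined over $\Q$:
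$$\sigma,\tau\colon R\to M,\qquad \sigma(m,P)=m,\qquad \tau(m,P)=\Theta_{E/\langle P\rangle}(\pi\varphi).$$
The morphism $\sigma$ is smooth and surjective, and its geometric fibres are irreducible curves. So $R$ is smooth and geometrically irreducible of dimension $9$.

\begin{lemm}\label{Lemm:Halphen}
Let $S$ be a del Pezzo surface of degree $1$ over $K$, with a marking $m$, and let $P\in S(K)$ be such that $(m,P)\in R(\overline K)$. There exist a del Pezzo surface $S^+$ of degree $1$ and a dominant rational map $S\dashrightarrow S^+$, both defined over $K$, and a Galois-equivariant isometry $\Lambda_S\to\Lambda_{S^+}$, such that $S^+$ with the induced marking corresponds to $\tau(m,P)$.
\end{lemm}
\begin{proof}
Let $Y\to S$ be the blow-up of $P$. The strict transform of $E$ is anticanonical, and its normal bundle $\mathcal O_E(O-P)$ has order $2$. So $|2E|$ is a Halphen pencil: it gives a relatively minimal genus one fibration $Y\to\p^1_K$, whose only multiple fibre is $2E$. Its Jacobian $J\to \p^1_K$ is a geometrically rational elliptic surface, whose fibres have the same types as those of $Y$, apart from the multiplicity \cite[Chapter~V]{CD}.

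We have $K_Y^\perp=\Lambda_S\oplus\z K_Y$. A component of a reducible geometric fibre of $Y$ would be a $(-2)$-curve disjoint from $E$, of class $r+iK_Y$ for some root $r$. This would give $\varphi(r)\in\{0,P\}$. All fibres of $Y$, and hence of $J$, are therefore irreducible. Contracting the zero section of $J$ gives a del Pezzo surface $S^+$ of degree $1$.

The exceptional curve of $Y\to S$ cuts a divisor $\delta$ of degree $2$ on the generic fibre. The map $Q\mapsto[2Q-\delta]$ gives a dominant rational map $Y\dashrightarrow J$ over $K$.

By Tsen's theorem, the group of sections of $J$ over $\overline K$ is the group of divisor classes of degree $0$ on the generic fibre of $Y_{\overline K}$, which is $K_Y^\perp/\z K_Y=\Lambda_S$. We obtain an equivariant isomorphism $\Lambda_S\to\Lambda_{S^+}$, $v\mapsto v^+$. To see that it is an isometry, make a finite base change after which $Y$ and $J$ become birational, and pull back $v$ and $v^+$ to a common smooth model. The two classes agree on the generic fibre and are orthogonal to all components of fibres. They differ thus numerically by a multiple of a fibre, and have the same self-intersection.

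It remains to compute the period of $S^+$ on the fibre $J_0$ corresponding to $2E$. Make a local base change of degree $2$ ramified at this point, and normalise. Then $Y$ becomes a smooth family of genus one curves, whose special fibre is the \'etale double cover $\widetilde E\to E$ defined by $\mathcal O_E(O-P)$. So $J_0=\Pic^0(\widetilde E)$, and the section $v^+$ meets it at the pull-back of $v|_E$. The pull-back $\Pic^0(E)\to\Pic^0(\widetilde E)$ is an isogeny with kernel $\langle P\rangle$, so the period is $\pi\varphi$.
\end{proof}

\subsection{Chains}
We work here over an algebraically closed field $\Omega$. A \emph{chain} of length $n$ from $m$ to $m'$ is a sequence $\xi_1,\dots,\xi_n\in R$ with
$$\sigma(\xi_1)=m,\qquad\tau(\xi_i)=\sigma(\xi_{i+1}),\qquad\tau(\xi_n)=m'.$$

\begin{lemm}\label{Lemm:Fibres}
The morphism $\tau$ is flat and surjective, and its geometric fibres are irreducible curves.
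\end{lemm}
\begin{proof}
A point of $\tau^{-1}(m')$ is obtained as follows. Choose $Q\in\Gamma_{m'}$ on a smooth anticanonical curve $E'$, of period $\varphi'$. Let $\pi\colon E'/\langle Q\rangle\to E'$ be the isogeny dual to the quotient map, and choose $\varphi$ with $\pi\varphi=\varphi'$. Every such choice gives a point of the fibre. The pairs $(Q,\varphi)$ form an \'etale cover of a dense open subset of $\Gamma_{m'}$, with group $\Hom(\Lambda,\z/2\z)$.

This cover is connected if, for each $v\in\Lambda\setminus2\Lambda$, the double cover given by the preimages of $\varphi'(v)$ under $\pi$ does not split. View $v$ as a point of the generic fibre $\mathcal E/\Omega(t)$ of $S_{m'}$, and write $\Omega(\Gamma_{m'})=\Omega(t)(e)$, where $e$ is a root of the irreducible cubic $x^3+f_4x+f_6$. The double cover is given by the square root of $x(v)-e$. By $2$-descent, the homomorphism
$$\mathcal E(\Omega(t))/2\mathcal E(\Omega(t))\to\Omega(\Gamma_{m'})^*/\Omega(\Gamma_{m'})^{*2},\qquad v\mapsto x(v)-e,$$
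is injective \cite[\S15]{Cas}. The cover is thus connected.

So every fibre of $\tau$ is the image of an irreducible curve, and has dimension at least $\dim R-\dim M=1$. As $R$ and $M$ are smooth, $\tau$ is flat.
\end{proof}

\begin{lemm}\label{Lemm:Dense}
Let $M'\subset M$ be open and non-empty. There is an integer $l$ such that every point of $M$ is the end of a chain of length $l$ which starts in $M'$.
\end{lemm}
\begin{proof}
The multiplication by $2$ is the composition of two isogenies of degree $2$. So if $2^i\varphi\in H_E^\circ$, there is a chain of length $2i$ from $\Theta_E(\varphi)$ to $\Theta_E(2^i\varphi)$. Every point of $M$ is in the image of some $\Theta_E$. It thus suffices to find $i$ such that, for all $E$, every coset of $H_E[2^i]$ meets $\Theta_E^{-1}(M')$.

Let $E$ vary in the Legendre family, and let $\mathcal H$ be the total space of the $H_E$. The complement $Z\subset\mathcal H$ of the union of the $\Theta_E^{-1}(M')$ is closed and contains no fibre. The sets
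$$Z_i=\{\varphi\in \mathcal H\ |\ \varphi+H_E[2^i]\subset Z\}$$
are closed and decrease with $i$. Their intersection is empty, because the points of order a power of $2$ are dense in each $H_E$. So $Z_i$ is empty for some $i$.
\end{proof}

Fix $m\in M$. Let $\mathcal C_n$ be the variety of chains of length $n$ which start at $m$, and let $\epsilon_n\colon\mathcal C_n\to M$ send a chain to its end. Since $\mathcal C_{n+1}=\mathcal C_n\times_{M,\sigma}R$, each $\mathcal C_n$ is smooth and irreducible.

The next proof uses the fact that a ramified cover of an abelian variety is not a pull-back by arbitrarily high multiplications; compare Zannier \cite{Zan}.

\begin{prop}\label{Prop:Chains}
For $n$ large, $\epsilon_n$ is dominant and its generic fibre is geometrically irreducible.
\end{prop}
\begin{proof}
{\bf Dominance -- }
Let $M_n$ be the closure of the image of $\epsilon_n$. We have $\sigma^{-1}(M_n)\subset\tau^{-1}(M_{n+1})$. These two closed sets are irreducible, of dimensions $\dim M_n+1$ and $\dim M_{n+1}+1$ (Lemma~\ref{Lemm:Fibres}). So $\dim M_n$ is non-decreasing, hence constant for $n\ge n_0$, and the inclusion is then an equality. For $n\ge n_0$ and every $l$, a chain of length $l$ ending in $M_{n+l}$ therefore starts in $M_n$. By Lemma~\ref{Lemm:Dense}, the open set $M\setminus M_n$ is empty.

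\medskip
{\bf Stabilisation -- }
For $n\ge n_0$, let $F_n$ be the algebraic closure of $\Omega(M)$ in $\Omega(\mathcal C_n)$, and let $d_n$ be its degree. We have to show that $d_n=1$ for $n$ large.

As the fibres of $\sigma$ and $\tau$ are geometrically irreducible, the pull-backs $\sigma^*F_n$ and $\tau^*F_{n+1}$ are field extensions of $\Omega(R)$, of degrees $d_n$ and $d_{n+1}$. The first one is the algebraic closure of $\Omega(R)$ in $\Omega(\mathcal C_{n+1})$, so contains the second. Hence $d_{n+1}\le d_n$. For all $n$ large, we have equality, and
\begin{equation}\label{Eq:Stable}
\sigma^*F_n\cong\tau^*F_{n+1}.
\end{equation}

Let $j$ be a variable, and let $E$ be an elliptic curve of invariant $j$ over the algebraic closure of $\Omega(j)$. For $P\in E$ of order $2$, the map $\varphi\mapsto(\Theta_E(\varphi),P)$ sends the generic point of $H_E$ to the generic point of $R$, because $\Theta_E$ is dominant and $j$ is transcendental. So (\ref{Eq:Stable}) gives
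$$\Theta_E^*F_n\cong\pi^*\Theta_{E/\langle P\rangle}^*F_{n+1}$$
over the function field of $H_E$. The same applies to $E/\langle P\rangle$ and the dual isogeny. Iterating, we find
$$\Theta_E^*F_n\cong[2^i]^*\Theta_E^*F_{n+2i}\quad\text{for all }i.$$
The branch divisor of $\Theta_E^*F_n$ in the abelian variety $H_E$ is then invariant under translation by all points of order a power of $2$. It is therefore empty.

\medskip
{\bf Ramification -- }
Suppose that $d_n>1$. As $(\p^2)^4$ is smooth and simply connected, $F_n$ is ramified along a prime divisor $Z\subset(\p^2)^4$. We will derive from $Z$ a branch divisor in $H_E$.

Outside a subset of codimension $2$ in $(\p^2)^4$, the eight points are distinct, no four are collinear and no seven lie on a conic. They impose then independent conditions on cubics. Over this open set, the pairs formed by a configuration and a cubic through it make up a $\p^1$-bundle $I$. The preimage $Z'\subset I$ of $Z$ is irreducible of dimension $8$, and the pull-back of $F_n$ to $I$ is ramified along it.

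The cubics which are neither smooth nor irreducible nodal form a family of dimension $7$. The corresponding subset of $I$ has thus dimension at most $7+8-8=7$, and does not contain $Z'$. For $j_0\in\p^1$, the smooth or irreducible nodal cubics of invariant $j_0$ form a single orbit of $\mathrm{PGL}_3$. The corresponding subset of $I$ is irreducible of dimension $8$ and dominates $(\p^2)^4$, so its closure is not $Z'$. The $j$-invariant is therefore non-constant on $Z'$.

It follows that $F_n$ is ramified along a divisor of the geometric generic fibre of $j$ on the locus of smooth cubics in $I$. By the construction of $\Theta_E$, this fibre is an open subset of $H_E/\{\pm1\}$. The map $H_E\to H_E/\{\pm1\}$ is \'etale in codimension $1$, so $\Theta_E^*F_n$ has a non-empty branch divisor. This is a contradiction.
\end{proof}

\subsection{Descent to the base field}
\begin{proof}[Proof of Theorem~$\ref{Thm:Dominate}$]
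Choose markings of $S$ and $S'$ for which the Galois actions are given by the same homomorphism $\rho\colon\Gal(\overline k/k)\to W$. Twisting by $\rho$, we get $k$-varieties $M_\rho,R_\rho$ and $k$-morphisms $\sigma,\tau\colon R_\rho\to M_\rho$.

Marked surfaces have no automorphisms. So for an extension $K/k$, Galois descent identifies $M_\rho(K)$ with the set of isomorphism classes of del Pezzo surfaces of degree $1$ over $K$, with a marking for which the Galois action is given by $\rho$. In particular, $S$ and $S'$ give points $m,m'\in M_\rho(k)$. By Lemma~\ref{Lemm:Halphen}, each $\xi\in R_\rho(K)$ yields a dominant rational map over $K$, from the surface $\sigma(\xi)$ to the surface $\tau(\xi)$. It suffices then to find a chain from $m$ to $m'$ defined over a regular extension.

The variety $\mathcal C_n$ of chains starting at $m$ is now defined over $k$. By Proposition~\ref{Prop:Chains}, we can choose $n$ and a non-empty open subset $M'\subset M_\rho$ over which all fibres of $\epsilon_n$ are non-empty and geometrically irreducible. Let $l$ be given by Lemma~\ref{Lemm:Dense}, and let $\mathcal C'$ be the reduced $k$-scheme of chains of length $l$ ending at $m'$. It is geometrically irreducible by Lemma~\ref{Lemm:Fibres}, so $K_1=k(\mathcal C')$ is regular over $k$. By the choice of $l$, the generic chain of $\mathcal C'$ starts at a point $m_1\in M'(K_1)$.

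Let $K$ be the function field of the reduced fibre $\epsilon_n^{-1}(m_1)$. It is regular over $K_1$, hence over $k$. Over $K$ we have a chain from $m$ to $m_1$ and a chain from $m_1$ to $m'$, as required.

Finally, write $K=k(Z)$, with $Z$ smooth and geometrically integral. After shrinking $Z$, the map $S_K\dashrightarrow S'_K$ specialises to a dominant rational map at every point of $Z$. If $k$ is PAC, then $Z$ has a $k$-point.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:D4}$]
We can mark $S$ so that its Galois action $\rho$ takes values in $N$. Let $\mathcal T\subset\A^4_\Q$ be the open set of parameters $(p,q,\alpha,\beta)$ for which the surface of Proposition~\ref{Prop:Monodromy} is smooth. By this proposition, the Picard lattices of the family are trivialised by an $N$-torsor $\widetilde{\mathcal T}\to\mathcal T$, with $\widetilde{\mathcal T}$ geometrically integral.

Let $K_0$ be the function field of the twist of $\widetilde{\mathcal T}_k$ by $\rho$. It is regular over $k$, and the pull-back of the torsor to $K_0$ is the one defined by $\rho$. We thus get a member $S_0$ of the family over $K_0$, with an equivariant isometry between $\Lambda_{S_0}$ and $\Lambda_{S}$. The surface $S_0$ is unirational by Theorem~\ref{Thm:Family}, and dominates $S$ over a regular extension $K/K_0$ by Theorem~\ref{Thm:Dominate}. So $S_K$ is unirational.

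As above, there is a smooth geometrically integral $k$-variety $Z$ such that $S$ is unirational over every extension of $k$ over which $Z$ has a point. This gives $(1)$. It also gives $(2)$, since $Z(k_v)\neq\emptyset$ for almost all $v$, by the Lang--Weil estimates and Hensel's lemma.

Suppose at last that $f_4(t)=F_2(t^2)$ and $f_6(t)=F_3(t^2)$. The fibres of $S$ over $t=0$ and $t=\infty$ are smooth, since a singular point on one of them would be singular on $S$. The rational elliptic surface $y^2=x^3+F_2(u)x+F_3(u)$ has therefore a fibre of type $I_0^*$ at $u=\infty$, and all its other fibres are irreducible. Its Mordell--Weil lattice is $D_4^*$ \cite{OS}. The base change $u=t^2$ doubles the heights, so yields a Galois-invariant sublattice $D_4^*(2)\cong D_4$ of $\Lambda_S$. Its orthogonal complement is again of type $D_4$, and the roots of the two form the required subsystem.
\end{proof}

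\end{document}
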